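\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ttm}{Theorem}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title{A short classification of positive transversal torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Etnyre's theorem that a positive transversal torus
knot in a tight contact manifold is determined by its knot type and its
self-linking number. The proof uses no classification theorem, either for
contact structures or for unknots.
\end{abstract}

\keywords{Tight contact structure, transversal knot, torus knot, convex surface}

\maketitle

% ************************************************************************
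\section{Introduction}
% ************************************************************************

Knots transversal to a contact structure have been a basic tool in three
dimensional contact topology ever since Bennequin \cite{be} bounded their
self-linking numbers. The first such knots to be classified were the unknots,
by Eliashberg \cite{el93}. Etnyre \cite{et} then treated the positive (right
handed) torus knots, and it is his result that we reprove here.

\begin{ttm}[Etnyre]
In a tight contact three manifold, the knot type and the self-linking number
together form a complete invariant of positive transversal torus knots up to
transversal isotopy.
\end{ttm}

The earlier proofs rest on other classification results. Etnyre's uses
Eliashberg's theorem on unknots and a uniqueness theorem of Makar-Limanov
\cite{ml} for tight solid tori. Etnyre and Honda \cite{eh} first classify
Legendrian torus knots, using the classification of tight contact structures
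on solid tori \cite{ho}; that method now extends to sufficiently positive
cables \cite{cem}. In the standard $S^3$ the theorem also follows from the
work of Birman and Wrinkle \cite{bw} combined with Menasco's classification of
closed braid representatives of torus knots up to exchange moves and
destabilization \cite{me}.

Beyond the usual local theory, we need only the Bennequin inequality and the
first facts about closed convex surfaces. The proof applies one observation
twice: \emph{transversal $(p,q)$--curves on the same convex unknotted torus
have a common destabilization.} The first application replaces the given knot
by one with $p$ parallel strands running through a Darboux chart. A small
round circle about these strands turns out to be a core of the torus, so the
new knot shares a torus with a standard knot lying inside the chart. The
standard knot attains the Bennequin bound, and the second application shows
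that our knot is one of its stabilizations. We never examine the contact
structure inside the solid torus, and knots of maximal self-linking number need
no separate argument. Eliashberg's theorem is included as the case $p=q=1$.

Several ingredients are borrowed. Classification by destabilization, and the
use of the Bennequin inequality to restrict slopes, come from \cite{et}, and
both \cite{et} and \cite{eh} compare a torus knot with a cable of a maximal
unknot. Lemma~\ref{lift} is an elementary transversal version of Legendrian
realization \cite{ka,ho} (see \cite{er} for Legendrian knots described by
projection to a convex surface). Lemma~\ref{bigon} is the transversal
counterpart of destabilization along a bypass \cite{eh}. What appears to be new
is the direct construction of the maximal unknot in the complement of the knot,
which is what makes the classification theorems unnecessary.

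Section~\ref{basic} collects the background. The theorem is proved in
Section~\ref{main}, assuming a proposition about curves on tori and a lemma
about stabilizations. These are established in Sections~\ref{tori}
and~\ref{stab}, and a final section comments on the role of positivity.

% ************************************************************************
\section{Contact structures and convex surfaces}\label{basic}
% ************************************************************************

Throughout, $\xi=\ker\alpha$ is a tight contact structure on a connected three
manifold $M$. We orient $M$ by $\alpha\wedge d\alpha$ and $\xi$ by $d\alpha$,
and contact embeddings preserve the coorientation. An oriented knot is
\emph{transversal} if $\alpha$ is positive on it, and $\cong$ denotes
transversal isotopy. The standard structure on $\R^3$ is the kernel of
\[
 \alpha_0=dz+X\,dY-Y\,dX=dz+r^2d\theta .
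\]
Recall that a transversal knot is locally modeled on the $z$--axis, that
contact isotopies act transitively on $M$, and that an isotopy of parametrized
transversal knots extends to a contact isotopy of $M$
\cite[Sections 2.5 and 2.6]{ge}.

The \emph{self-linking number} $l(K)$ is the linking number of $K$ with its
push-off along a nowhere zero section of $\xi$ over a Seifert surface. Our
knots lie in balls, and we take the Seifert surface in such a ball. (The ball
does not matter: two such surfaces differ by a spherical class, on which the
Euler class of a tight structure vanishes \cite{el92}.) A transversal closed
braid about the $z$--axis with $n$ strands and exponent sum $e$ has $l=e-n$
\cite{be}. For a Legendrian knot, $\tb$ denotes the framing given by $\xi$,
measured against the Seifert framing.

\begin{thm}[Bennequin \cite{be}, Eliashberg \cite{el92}]\label{benn}
Let $F$ be a Seifert surface for a knot $K$ in a tight contact manifold. Then
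$l(K)\le-\chi(F)$ if $K$ is transversal, and $\tb(K)\le-\chi(F)$ if $K$ is
Legendrian.
\end{thm}

A surface is \emph{convex} if some contact vector field is transverse to it.

\begin{thm}[Giroux \cite{gi91,gi01}; see also {\cite[Chapter 4]{ge}}]\label{gir}
A closed orientable surface can be made convex by a $C^\infty$--small isotopy.
A closed convex surface $\Sigma=\Sigma\times\{0\}$ has arbitrarily thin tubular
neighborhoods $\Sigma\times\R$ on which $\xi$ is defined by $\beta+u\,dt$,
where $\beta$ is a $1$--form and $u$ a function on $\Sigma$. If $\xi$ is tight
and $\Sigma$ is a torus, then no component of $\Gamma=\{u=0\}$ bounds a disk
in $\Sigma$.
\end{thm}

The contact condition says that $u\,d\beta+\beta\wedge du$ is nowhere zero.
Thus $\Gamma$ is cut out transversely, $\beta$ does not vanish on its tangent
lines, and $d(\beta/u)$ is an area form off $\Gamma$. By Stokes' theorem
$\Gamma$ is nonempty. We write $R_+=\{u>0\}$.

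A \emph{lift} of an oriented embedded curve $\gamma$ in $\Sigma$ is a
transversal curve $(\gamma(s),t(s))$ in $\Sigma\times\R$; that is, we require
\begin{equation}\label{ineq}
 \beta(\dot\gamma)+u\,\dot t>0 .
\end{equation}
Lifts of closed curves are required to be closed. Call $\gamma$
\emph{admissible} if $u$ takes both signs on it and $\beta(\dot\gamma)>0$
wherever $u=0$.

\begin{lem}\label{lift}
An admissible closed curve has a lift. On an admissible arc, any germs of
lifts at the two ends extend to a lift. If two closed curves are isotopic
through admissible curves, then all their lifts are transversally isotopic.
\end{lem}

\begin{proof}
At each point the values of $\dot t$ allowed by \eqref{ineq} form a nonempty
open interval. A partition of unity therefore gives an allowed function
$\dot t$, with any prescribed germs at the ends. We may add to it a
nonnegative bump where $u>0$, or a nonpositive bump where $u<0$, and so give
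its integral any value. This proves the first two claims. The lifts of a fixed
curve form a convex set, and a function $t(s)$ that lifts one closed curve
lifts all $C^1$--close ones. So the transversal isotopy class of a lift is
locally constant along an isotopy of admissible curves.
\end{proof}

Say that a closed curve $\gamma$ \emph{crosses} $\Gamma$ if it meets $\Gamma$
and is transverse to it. At a crossing, the directions that cross $\Gamma$ in
the same sense as $\gamma$ form an interval, and those with $\beta>0$ form a
nonempty subinterval. So $\gamma$ can be made admissible by turning it near its
crossings. This can be done continuously along an isotopy of curves crossing
$\Gamma$, without changing the end curves if they are already admissible.
Lifting, we get a transversal knot $K(\gamma)$, and \emph{up to transversal
isotopy $K(\gamma)$ depends only on the isotopy class of $\gamma$ among curves
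crossing $\Gamma$}. If $\gamma$ is already a transversal knot, then it is its
own lift and $K(\gamma)\cong\gamma$.

% ************************************************************************
\section{Classification of positive torus knots}\label{main}
% ************************************************************************

A \emph{standardly embedded torus} is the boundary $T$ of a tubular
neighborhood $V$ of an unknot. Its meridian $\mu$ bounds a disk in $V$ and its
longitude $\lambda$ bounds a disk outside $V$. We orient the core of $V$ like
$\lambda$, and $\mu$ so that it links the core $+1$ times. An
\emph{$(a,b)$--curve} is an oriented simple closed curve on $T$ in the class
$a\mu+b\lambda$. It receives the framing $ab$ from $T$. If $a,b\ge0$ it has a
Seifert surface of Euler characteristic $a+b-ab$, so its transversal and
Legendrian representatives satisfy
\begin{equation}\label{bound}
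 l\le ab-a-b,\qquad \tb\le ab-a-b .
\end{equation}
A \emph{positive torus knot} is a $(p,q)$--curve with $pq>0$. Reversing both
$\mu$ and $\lambda$ if necessary, we take $p,q>0$.

We need two local models in $\R^3$. For the first, let $C_0$ be the unit circle
$\{r=1,\ z=0\}$, and let $K_0$ be the $(p,q)$--curve
\[
 (r,\theta,z)=(1+\epsilon\cos ps,\ qs,\ -\epsilon\sin ps)
\]
on a thin tube about $C_0$. It is transversal for all small $\epsilon$, and it
is a closed $q$--braid with $p(q-1)$ crossings, all positive. Hence
\begin{equation}\label{max}
 l(K_0)=pq-p-q .
\end{equation}

For the second we use other global coordinates $(x,y,t)$ on $\R^3$. Setting
\[
 w=x+yt,\quad X=e^{-2y}(2w-t),\quad Y=y-1,\quad z=2e^{-2y}w+XY
\]
gives $\alpha_0=2e^{-2y}(dx+y\,dt)$, and the $z$--axis becomes the line
$\Lambda(s)=(-s,1,2s)$. Thus $\Lambda$ is a lift of the line $c=\{y=1\}$ in the
$(x,y)$--plane, traversed leftwards, where $\beta=dx$ and $u=y$. Push a finger
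of $c$ across the $x$--axis to get the curve $c'$ of Figure~\ref{finger}. Along
the finger we have $\dot y<0$ until $y$ reaches a negative minimum, and then
$\dot y>0$. We have $\dot x<0$ at the minimum, but $\dot x>0$ at both crossings.
The proof of Lemma~\ref{lift} gives a lift $\Lambda'$ of $c'$ that agrees with
$\Lambda$ outside a compact set. Fix $\Lambda'$, together with a compactly
supported smooth isotopy from $\Lambda$ to $\Lambda'$ through graphs over
embedded plane curves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[dashed] (-3,0)--(3,0) node[right] {$y=0$};
\draw[dotted] (-1,1)--(1,1);
\draw[thick,->] (3,1) node[right] {$y=1$} -- (1,1)
 .. controls (0.6,1) and (0.35,0.8) .. (0.35,0.55)
 .. controls (0.35,0.2) and (1,-0.1) .. (1,-0.5)
 .. controls (1,-0.9) and (0.5,-1.1) .. (0,-1.1)
 .. controls (-0.5,-1.1) and (-1,-0.9) .. (-1,-0.5)
 .. controls (-1,-0.1) and (-0.35,0.2) .. (-0.35,0.55)
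 .. controls (-0.35,0.8) and (-0.6,1) .. (-1,1) -- (-3,1);
\node at (1.35,-0.7) {$c'$};
\end{tikzpicture}
\caption{The finger defining a stabilization}\label{finger}
\end{figure}

Let $U$ be a closed round ball about the origin of $(X,Y,z)$--space whose
interior contains $C_0$ and the support of this isotopy. A \emph{chart} is a
contact embedding $\phi\colon U\to M$, and $\phi(K_0)$ is a \emph{standard
$(p,q)$--knot}. A chart is \emph{adapted} to a transversal knot $K$ if
$\phi^{-1}(K)=\Lambda\cap U$. In that case, replacing $\phi(\Lambda\cap U)$ by
$\phi(\Lambda'\cap U)$ gives a \emph{stabilization} $SK$. We can now state the
theorem in a precise form.

\begin{thm}\label{thm}
A positive transversal $(p,q)$--torus knot $K$ in a tight contact manifold is
transversally isotopic to the $n$--fold stabilization of a standard
$(p,q)$--knot, where $l(K)=pq-p-q-2n$.
\end{thm}

Together with parts (1) and (2) of the following lemma, this implies the
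theorem of the introduction. The lemma is proved in Section~\ref{stab}.

\begin{lem}\label{unique}
\begin{enumerate}
\item Any two standard $(p,q)$--knots in $M$ are transversally isotopic.
\item Up to transversal isotopy, $SK$ depends only on the transversal isotopy
class of $K$.
\item If $K$ and the chart lie in a ball, then $l(SK)=l(K)-2$.
\end{enumerate}
\end{lem}

The other ingredient, proved in Section~\ref{tori}, is the following.

\begin{prop}\label{torus}
Let $T$ be a convex standardly embedded torus and let $p,q>0$ be coprime. There
is a $(p,q)$--curve $\gamma$ crossing $\Gamma$ with these properties.
\begin{enumerate}
\item Every transversal $(p,q)$--curve on $T$ is transversally isotopic to
$S^nK(\gamma)$ for some $n\ge0$.
\item Some longitude $\lambda$ meets $\gamma$ transversely in exactly $p$
points, which are interior to an arc $\eta\subset\lambda\cap R_+$ and lie on
different components of $\gamma\cap R_+$.
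\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $K$ lie on $T=\partial V$. The union of $V$ and a longitudinal disk has an
open ball as a neighborhood, and we work inside this ball. Make $T$ convex by a
$C^\infty$--small isotopy, which keeps $K$ transversal. Take $\gamma$,
$\lambda$ and $\eta$ from Proposition~\ref{torus}, so that
$K\cong S^nK(\gamma)$. We will place $K(\gamma)$ and a standard knot on a
common torus.

We first choose a good lift of $\gamma$. Near a point of $\eta$, take
coordinates in which the area form $d(\beta/u)$ is $2\,dX\wedge dY$. Then
$\beta/u=X\,dY-Y\,dX+dh$ for some function $h$, and with $z=t+h$ we have
$\beta/u+dt=\alpha_0$. After rescaling $(X,Y,z)$ to $(kX,kY,k^2z)$, the
coordinate disk $E\subset R_+$ is so large that $U\subset E\times\R$. So $C_0$
and the standard knot $K_0$ now lie in $T\times\R$, with $C_0$ over the
boundary of the unit disk $D\subset E$.

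A thin disk neighborhood of $\eta$ meets $\gamma$ in $p$ parallel chords, all
crossing $\eta$ in the same direction because $\gamma\cdot\lambda=\pm p$. Move
$\gamma$, $\lambda$ and $\eta$ by an isotopy supported in $R_+$ so that this
neighborhood becomes $D$, and make $\gamma$ admissible. Neither change affects
$K(\gamma)$. Lift each chord so that $z$ increases along it from a negative to
a positive value; this is possible because every large $\dot t$ satisfies
\eqref{ineq} in $R_+$. The $p$ arcs of $\gamma$ between the chords cross
$\Gamma$, so they are admissible. By Lemma~\ref{lift} the lifted chords extend
to a lift $K_*\cong K(\gamma)$. It passes upwards $p$ times through the flat
disk bounded by $C_0$, as in Figure~\ref{circle}. Take $\epsilon$ so small that
the tube about $C_0$ misses $K_*$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \x in {-1,0,1} \draw[thick] (\x,-1.4)--(\x,0);
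\draw[white,line width=5pt] (0,0) ellipse (2 and 0.8);
\draw (0,0) ellipse (2 and 0.8);
\foreach \x in {-1,0,1}{
 \draw[white,line width=5pt] (\x,0.3)--(\x,1.2);
 \draw[thick,->] (\x,0)--(\x,1.4);}
\draw[dashed] (-1.6,0)--(1.6,0);
\node at (0.5,-0.25) {$\eta$};
\node at (2.4,0) {$C_0$};
\node at (1.4,1.25) {$K_*$};
\end{tikzpicture}
\caption{The circle $C_0$ and the knot $K_*$, projected to $T$, for $p=3$}
\label{circle}
\end{figure}

Next we show, by smooth isotopies that ignore $\xi$, that $C_0$ is a core of
$V$. Flatten $K_*$ onto $\gamma$ by an ambient isotopy along the vertical lines
of $T\times\R$. Now $C_0$ passes above $\gamma$ on one side of $\eta$ and below
it on the other. So in the complement of $\gamma$ it is isotopic to the boundary
of the rectangle $\eta\times[-1,1]$. Cap off the outer end of the annulus
$\lambda\times[-1,1]$ with a longitudinal disk. The resulting disk contains the
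rectangle and meets $\gamma$ only inside it. Hence $C_0$ is isotopic in the
complement of $\gamma$ to the boundary of this disk, which is a copy of
$\lambda$ inside $V$, and so to the core of $V$. The orientations agree, since
both curves link $\gamma$ exactly $p$ times.

These isotopies carry $K_0$ to a $(p,q)$--curve on a thin tube about the core.
Keeping $\gamma$ fixed, push that curve outwards onto a parallel copy of
$\gamma$ in $T$. If we now undo all the isotopies, $T$ is carried to a
standardly embedded torus $T'$ on which \emph{both $K_*$ and $K_0$ are
$(p,q)$--curves}.

Finally, perturb $T'$ to be convex and apply Proposition~\ref{torus}(1) to it.
We get a transversal $(p,q)$--torus knot $J$ with
\[
 K_*\cong S^iJ\quad\text{and}\quad K_0\cong S^jJ
\]
for some $i,j\ge0$. By \eqref{max} and Lemma~\ref{unique},
$l(J)=pq-p-q+2j$, so \eqref{bound} forces $j=0$. Therefore
$K\cong S^{n+i}K_0$, and Lemma~\ref{unique}(3) gives the formula for $l(K)$.
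\end{proof}

% ************************************************************************
\section{Curves on convex tori}\label{tori}
% ************************************************************************

Here we prove Proposition~\ref{torus}. Let $T$ be a convex standardly embedded
torus. By Theorem~\ref{gir}, $\Gamma$ consists of parallel essential curves. We
begin by restricting their slope.

\begin{lem}\label{slope}
Suitably oriented, the components of $\Gamma$ are $(-a,b)$--curves with
$a,b>0$.
\end{lem}

\begin{proof}
Foliate the closure of a component of $R_+$ by circles $\sigma_s$,
$0\le s\le1$. On $(0,1)$ the integral $\int_{\sigma_s}\beta/u$ is monotone in
$s$, by Stokes' theorem. It is unbounded at both ends, where $u$ tends to zero
and $\beta(\dot\sigma_s)$ does not. So it vanishes for some $s$, and solving
$\dot t=-\beta(\dot\sigma_s)/u$ gives a Legendrian knot $L$ over $\sigma_s$.
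Since $\partial_t$ is transverse to $\xi$ along $L$, the contact framing of $L$
is the one induced by $T$. If $\sigma_s$, with either orientation, were an
$(a,b)$--curve with $a,b\ge0$, we would have $\tb(L)=ab$, contrary to
\eqref{bound}.
\end{proof}

A \emph{bigon} is a disk in $T$ bounded by an arc of a curve $\gamma$ and an
arc of $\Gamma$, with interior disjoint from both. Pushing $\gamma$ across a
bigon removes two crossings.

\begin{lem}\label{bigon}
Suppose that $\gamma$ and $\gamma'$ cross $\Gamma$, and that $\gamma'$ is
obtained by pushing $\gamma$ across a bigon. Then $K(\gamma)\cong K(\gamma')$
or $K(\gamma)\cong SK(\gamma')$.
\end{lem}

\begin{proof}
Near a point of $\Gamma$ on the bigon, write $\beta=f\,dx$ with $f>0$ and put
$y=u/f$. Then $\xi=\ker(dx+y\,dt)$, so $(x,y)$ are coordinates in which
$\Gamma$ is the $x$--axis. This contact structure is preserved by
$(x,y)\mapsto(kx,ky)$ and by $(y,t)\mapsto(-y,-t)$. We may therefore assume that
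the coordinates cover a square $W$ with $U\subset W\times\R$, and that the
bigon is on the side $y<0$.

Carry a neighborhood of the bigon onto $W$ by an isotopy of $T$ preserving
$\Gamma$. We can arrange that $\gamma'\cap W$ is the line $y=1$, and that
$\gamma$ is obtained from $\gamma'$ by pushing a finger, of any shape we choose,
across the $x$--axis inside $W$. The common arc outside $W$ crosses $\Gamma$,
and we make it admissible.

If $\gamma'$ runs to the right in $W$, choose the finger to be a graph over the
$x$--axis. Retracting it through graphs is an isotopy of admissible curves, so
$K(\gamma)\cong K(\gamma')$ by Lemma~\ref{lift}. If $\gamma'$ runs to the left,
choose the finger to be that of $c'$. By Lemma~\ref{lift}, the part of $\Lambda$
over $W$ extends to a lift of $\gamma'$, and the chart $U\subset W\times\R$ is
adapted to this lift. Replacing $\Lambda$ by $\Lambda'$ gives a lift of
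$\gamma$, so $K(\gamma)\cong SK(\gamma')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{torus}]
By Lemma~\ref{slope} we may identify $T$ with $\R^2/\Z^2$ so that $\mu=(1,0)$,
$\lambda=(0,1)$, the origin lies in $R_+$, and $\Gamma$ consists of straight
circles of direction $(-a,b)$ with $a,b>0$. Let $\gamma$ be the straight
$(p,q)$--curve $\{qx_1-px_2\in\Z\}$.

(1) Let $K$ be a transversal $(p,q)$--curve, perturbed to be transverse to
$\Gamma$. Every $(p,q)$--curve meets $\Gamma$, since $aq+bp\neq0$. If some arc
of $K$ in an annulus of $T\setminus\Gamma$ fails to join the two sides of the
annulus, then an innermost such arc cuts off a bigon, and we push across it.
After finitely many steps we reach a curve all of whose arcs join the two sides
of their annuli. Such a curve is isotopic to $\gamma$ through curves crossing
$\Gamma$: first make it transverse to all the straight circles parallel to
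$\Gamma$, and then straighten it by sliding linearly along these circles. Now
(1) follows from Lemmas~\ref{bigon} and~\ref{unique}(2).

(2) For $0\le\tau\le1$ consider the straight segment
\[
 \eta_\tau(s)=\frac{s}{\tau aq+bp}\,(-\tau a,\,b),
 \qquad -\tfrac14\le s\le p-\tfrac34 .
\]
Along it $qx_1-px_2=-s$, so it meets $\gamma$ transversely, exactly at
$s=0,\dots,p-1$. It is embedded in $T$. Otherwise two of its points would differ
by an integer vector $(-m,n)$ with $m\ge0$ and $n\ge1$, and their parameters
would differ by $mq+np\ge p$. So the family $\eta_\tau$ extends to an isotopy of
$T$ preserving $\gamma$.

The segment $\eta_0$ lies on the longitude $x_1=0$ and contains all $p$ points
where that longitude meets $\gamma$. Hence $\eta=\eta_1$ lies on a longitude
with the same property. Since $\eta$ is parallel to $\Gamma$, it stays in $R_+$
and meets each component of $\gamma\cap R_+$ at most once.
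\end{proof}

% ************************************************************************
\section{Charts and stabilizations}\label{stab}
% ************************************************************************

It remains to prove Lemma~\ref{unique}. Its content is well known (for part (2)
compare \cite[Theorem 3.8]{et}), but we give a proof for our models. The
rescaling below is the usual proof of the contact disk theorem
\cite[Section 2.6]{ge}.

\begin{proof}[Proof of Lemma~\ref{unique}]
For (1) and (2) it suffices to join any two charts $\phi_0,\phi_1$ by a path of
charts, adapted to $K$ if $\phi_0$ and $\phi_1$ are. Indeed, such a path gives
a transversal isotopy of the standard knots or of the stabilizations, and
transversal isotopies of $K$ are ambient.

The contact dilations $\delta_s(X,Y,z)=(sX,sY,s^2z)$, $0<s\le1$, preserve
$\Lambda$ and map $U$ into itself. So we may shrink a chart by composing it with
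$\delta_s$. (This also shows that adapted charts exist.) A contact isotopy of
$M$, sliding $K$ along itself in the adapted case, arranges
$\phi_0(0)=\phi_1(0)$. After shrinking $\phi_1$, the map $g=\phi_0^{-1}\phi_1$
is a contact embedding $U\to U$ fixing $0$. In the adapted case
$g^{-1}(\Lambda)=\Lambda\cap U$.

The derivative of $g$ at $0$ preserves the plane $dz=0$. By Taylor's theorem the
family $g_s=\delta_s^{-1}g\delta_s$ therefore extends smoothly to $s=0$, with
\[
 g_0(X,Y,z)=\bigl(A(X,Y),\ \kappa z+Q(X,Y)\bigr),
\]
where $A$ is linear, $\kappa>0$ and $Q$ is quadratic. Since $g_0$ preserves
$\ker\alpha_0$, we have $dQ=(\kappa-\det A)(X\,dY-Y\,dX)$, so $\det A=\kappa$
and $Q=0$. As $GL_2^+(\R)$ is connected, the path $g_s$ continues from $g_0$ to
the identity through maps $(A,\det A)$, which all preserve $\Lambda$. For small
$\rho$, the maps $\phi_0\delta_\rho g_s$ along the whole path are defined on
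$U$, and they join $\phi_0\delta_\rho$ to $\phi_0\delta_\rho g$. Increasing
$\rho$ to $1$ joins these two charts to $\phi_0$ and $\phi_1$. In the adapted
case all these charts are adapted.

For (3) we use the coordinates $(x,y,t)$. Frame $K$ and $SK$ by $\partial_t$ in
the chart, and in the same way as each other outside it. The isotopy through
graphs shows that the two framings have the same linking number. Along a
transversal graph $\nu$, the framing $\partial_t$ is represented by the section
\[
 v=(\dot x+y\dot t)\,\partial_t-y\,\dot\nu
\]
of $\xi$. In the oriented trivialization $(dy,dt)$ of $\xi$, we have
$v=(-y\dot y,\ \dot x)$. Along $\Lambda$ this is the constant vector $(0,-1)$.
Along the finger of $\Lambda'$ the first entry has the successive signs
$+,-,+,-$. At its three sign changes the second entry has the signs $+,-,+$,
and at both ends $v$ is a positive multiple of $(0,-1)$. So $v$ makes two
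counterclockwise turns. The self-linking number is the linking number of the
framing $v$ minus the number of turns that $v$ makes in a trivialization of
$\xi$ over the ball. Hence $l(SK)=l(K)-2$.
\end{proof}

% ************************************************************************
\section{Final remarks and a question}
% ************************************************************************

The positivity of the knot was used in two ways.
\begin{itemize}
\item The slopes of the knot and of $\Gamma$ have opposite signs. This makes
every $(p,q)$--curve meet $\Gamma$, and it keeps the segments $\eta_\tau$
embedded.
\item The standard knot attains the Bennequin bound, so it cannot be a
stabilization.
\end{itemize}
Neither statement holds in general for negative torus knots. These are also
determined by their self-linking numbers \cite{eh}, but our argument does not
cover them.

\begin{quest}
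Can negative transversal torus knots likewise be classified without first
classifying the tight contact structures on a solid torus, in an arbitrary tight
contact manifold?
\end{quest}

\begin{thebibliography}{99}

\bibitem{be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{bw} J.~Birman and N.~Wrinkle, \emph{On transversally simple knots},
J. Differential Geom. 55 (2000), 325--354.

\bibitem{cem} A.~Chakraborty, J.~Etnyre and H.~Min, \emph{Cabling Legendrian and
transverse knots}, arXiv:2012.12148.

\bibitem{er} N.~M.~Eagles and Z.~Rong, \emph{Invariants of Legendrian knots in
thickened convex surfaces}, arXiv:2604.22053.

\bibitem{el92} Y.~Eliashberg, \emph{Contact $3$--manifolds twenty years since
J.~Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{el93} Y.~Eliashberg, \emph{Legendrian and transversal knots in tight
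contact $3$--manifolds}, in: Topological Methods in Modern Mathematics, Publish
or Perish (1993), 171--193.

\bibitem{et} J.~Etnyre, \emph{Transversal torus knots}, Geom. Topol. 3 (1999),
253--268.

\bibitem{eh} J.~Etnyre and K.~Honda, \emph{Knots and contact geometry I: torus
knots and the figure eight knot}, J. Symplectic Geom. 1 (2001), 63--120.

\bibitem{ge} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge
University Press (2008).

\bibitem{gi91} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment.
Math. Helv. 66 (1991), 637--677.

\bibitem{gi01} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es
fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001),
218--262.

\bibitem{ho} K.~Honda, \emph{On the classification of tight contact structures
I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{ka} Y.~Kanda, \emph{On the Thurston--Bennequin invariant of Legendrian
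knots and non exactness of Bennequin's inequality}, Invent. Math. 133 (1998),
227--242.

\bibitem{ml} S.~Makar-Limanov, \emph{Tight contact structures on solid tori},
Trans. Amer. Math. Soc. 350 (1998), 1013--1044.

\bibitem{me} W.~Menasco, \emph{On iterated torus knots and transversal knots},
Geom. Topol. 5 (2001), 651--682; erratum, arXiv:math/0610565.

\end{thebibliography}

\end{document}
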